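# The Bonn Twist and the Landau–Ginzburg Phase of Heterotic (0,2) Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A series of heterotic (0,2) Gepner-type models, obtained by a simple current twist of a Fermat factor of odd degree, has been conjectured to describe Distler–Kachru models on weighted complete intersections. The evidence consists of anomaly matching and comparisons in examples. We prove the identification for the whole series, rational or not, in the sector of right-moving Ramond ground states. At an explicit Landau–Ginzburg point the two constructions have the same states at every left-moving level. They therefore have the same complete massless spectrum, including singlets and additional gauge bosons. Their half-twisted operator algebras are isomorphic as well.

The proof rests on a general result. The orbifold of a (0,2) Landau–Ginzburg model by a reflection of any order has the cohomology of another Landau–Ginzburg model, in which the twist field is a coordinate. This extends the correspondence to twists of higher order, to several twists and to invariant polynomial deformations. The appendices contain the basic cohomology computation and a derivation of the BPS spectrum that Gadde and Putrov proposed for their heterotic minimal models.

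## 1. Introduction

The relation between Gepner models [1] and Calabi–Yau hypersurfaces is established in two steps. The gauged linear sigma model [2] connects the geometry to a Landau–Ginzburg (LG) orbifold, and the Fermat potential is identified with a product of minimal models. For the states that determine the massless spectrum the second step can be made exact. They form the cohomology of a free field complex [3,4], which Feigin and Semikhatov [5] showed to consist of the expected unitary representations.

For (0,2) models the first step is due to Distler and Kachru [6]. The second began with the simple current construction of Blumenhagen and Wisskirchen [7], whose $SO(10)$ descendant of the quintic has 80 generations. Its chiral ring, Yukawa couplings and singlets were matched with those of a Distler–Kachru model in [8,9]. The example was then extended to a conjectural series [10,11,12]. In Kreuzer's formulation [12] one starts from a transversal potential $W'(u_1,\dots,u_4)+\phi^K$ with coprime weights $n_i$, degree $m=\sum n_i$ and odd $K=m/n_5$. The "Bonn twist" of the last factor is supposed to give the model with bundle data

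$$
V_{n_1,\dots,n_5}[m]\;\to\;\mathbb P_{n_1,\dots,n_4,\,2n_5,\,\frac{m-n_5}{2}}\Big[m-n_5,\ \tfrac{m+3n_5}{2}\Big]. \tag{1}
$$

There are 3219 such models [12]. Beccaria, Kreuzer and Puhm [13] derived counting formulas for the charged massless states on the CFT side and tested the conjecture on examples, including non-rational ones.

A second line of work starts from the LG side. Gadde and Putrov [14] used anomalies and modular invariance to propose the infrared limit of the model with polynomials $(x^a,y^b,xy)$. They checked the proposal on the finite-dimensional topological ring. Bertolini and Plesser [15] built string vacua and their mirrors from it. They also observed that its characters transform like those of a minimal model times a free fermion.

In this note we derive these identifications by computing the full, infinite-dimensional LG cohomology. The idea of describing an orbifold by new LG coordinates goes back to [16]. In the quintic example the new coordinates were already recognized as an untwisted and a twisted field [8]. What we add is a proof that holds for all states and all members of the series. As in [4,6], the states of an LG model are *defined* by the free field cohomology. We make no claim about right-moving excitations or about the large radius limit.

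In section 2 we set up the free field description and prove the result on reflection orbifolds. Section 3 applies it to a Fermat factor and brings the simple current invariant into a comparable form. In section 4 we prove the correspondence (1) and its generalizations, and section 5 lists what remains open. The central computation is in appendix A. Appendix B treats the models of [14].

## 2. Landau–Ginzburg orbifolds and spectral flow

### 2.1. Free fields

A (0,2) LG model has bosons $\phi_i$, left-moving fermions $\lambda_p$ and polynomials $F_p(\phi)$. Let $\mathcal V$ be the Fock space of the free fields

$$
\beta_i(z)\phi_j(w)\sim\frac{\delta_{ij}}{z-w},\qquad \bar\lambda_p(z)\lambda_{p'}(w)\sim\frac{\delta_{pp'}}{z-w},
$$

and put

$$
\mathcal Q=\oint\sum_p\lambda_pF_p(\phi),\qquad \mathcal H=H(\mathcal V,\mathcal Q). \tag{2}
$$

The vertex superalgebra $\mathcal H$ is the half-twisted algebra. It is also the space of right-moving Ramond ground states with periodic boundary conditions [3,4,6].

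We use the stress tensor $T$ that gives weight 0 to $\phi,\bar\lambda$ and weight 1 to $\beta,\lambda$. Its zero mode $L_0$ differs from the physical left-moving weight by a constant. This constant depends only on $\bar c$ and on the number $\Delta n$ of fermions minus the number of bosons.

The number currents are $N_\phi={:}\phi\beta{:}$ and $N_\lambda={:}\lambda\bar\lambda{:}$, with levels $(N_\phi,N_\phi)=-1$ and $(N_\lambda,N_\lambda)=1$. For a real combination $h=\sum\nu_\Phi N_\Phi$ we write $\operatorname{tr}h=\sum\nu_\Phi$. The corresponding Ramond charge is $h_0+\frac12\operatorname{tr}h$. The ghost number current is $f=\sum_pN_{\lambda_p}$.

A quasi-homogeneous model has a left-moving current $J$ that commutes with $\mathcal Q$. Anomaly cancellation means that $r:=(J,J)=-\operatorname{tr}J$.

### 2.2. Twisted sectors

For a module $M$ let $\sigma^hM$ be the same space, on which each free field $\Phi(z)$ of $h$-charge $e$ now acts as $z^e\Phi(z)$. On composite fields this is Li's spectral flow [17],

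$$
Y(v,z)\;\to\;Y(\Delta(h,z)v,z),\qquad \Delta(h,z)=z^{h_0}\exp\Big(-\sum_{n>0}\frac{h_n}{n}(-z)^{-n}\Big).
$$

It therefore makes sense for any vertex algebra that contains $h$, and it commutes with taking cohomology if $h$ is closed. The zero modes change according to

$$
h'_0\to h'_0+(h,h'),\qquad L_0\to L_0+h_0+\tfrac12\operatorname{tr}h+\tfrac12(h,h). \tag{3}
$$

The sector twisted by a symmetry $e^{2\pi ih_0}$ is $H(\sigma^h\mathcal V)$. Its left and right $U(1)$ charges are [4,6]

$$
q=J_0+\tfrac12\operatorname{tr}J,\qquad \bar q=q+f_0+\tfrac12\Delta n+\sum_i\nu_{\phi_i}. \tag{4}
$$

A flow by $h$ thus changes $\bar q$ by $(h,J)+\operatorname{tr}h$, which vanishes for $h=J$.

One usually takes $0\le\nu_{\phi_i}<1$. We need to know that this choice is immaterial.

*If the $F_p$ vanish simultaneously only at the origin, then $H(\sigma^h\mathcal V)$ depends on the $\nu_\Phi$ only modulo 1. The isomorphisms preserve $L_0,q,\bar q$ and supercommute with the action of the twist-invariant classes of $\mathcal H$.*

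For a fermion an integral shift merely selects a different vacuum in the same Fock space. For a boson $\phi(z)=\sum\phi_nz^n$ it is a change of picture [18]. Inverting $\phi_0$ gives a vertex algebra $\mathcal V[\phi^{-1}]$ [19]. In $\mathbb C[\phi_0^{\pm1}]/\mathbb C[\phi_0]$ the vector $\phi_0^{-1}$ is killed by $\phi_0$ and generates freely under $\partial/\partial\phi_0$. Hence there is an exact sequence

$$
0\to\mathcal V\to\mathcal V[\phi^{-1}]\to\sigma^{N_\phi}\mathcal V\to0. \tag{5}
$$

By the Nullstellensatz $\phi^n=\sum G_pF_p$ for some $n$, so that $1=\mathcal Q(\phi^{-n}\sum G_p\bar\lambda_p)$. We may take this primitive to be twist invariant. After applying $\sigma^h$ to (5) the middle term is therefore acyclic, and the connecting map is the desired isomorphism. It raises $f_0$ by one while $\nu_\phi$ drops by one, so it preserves $\bar q$.

### 2.3. The string spectrum

Let $\bar c=9$ and let $1/m$ be the charge quantum. The heterotic string of [6] contains $8-r$ further complex fermions. We treat each as a field $\chi$ with $F=0$ and current $-N_\chi$, so that its Ramond charges lie in $\mathbb Z+\frac12$. For $n$ such fermions we denote the Fock space, current and charge by $R_{2n}$, $J_{2n}$ and $q_{2n}$.

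Put $J_{\rm tot}=J+J_{16-2r}$. The GSO orbifold has sectors $k=0,\dots,2m-1$, twisted by $e^{i\pi kJ_{\rm tot}}$ and projected to even total charge. Since $J_{\rm tot}$ has level 8, the projection can be imposed before the flow. By section 2.2 the right-moving Ramond ground states of the string are

$$
\mathcal S(\mathcal H)=\bigoplus_{k=0}^{2m-1}\sigma^{kJ_{\rm tot}/2}\big[\mathcal H\otimes R_{16-2r}\big]_{q_{\rm tot}\in2\mathbb Z}. \tag{6}
$$

Conditions attached to a bracket will always refer to the charges *before* the flow.

Apart from the gravitational and hidden $E_8$ sectors, the massless fermions are the states of physical left-moving weight 1 in (6). Those with $\bar q=\pm\frac12$ are matter fermions and those with $\bar q=\pm\frac32$ are gauginos.

### 2.4. Reflection orbifolds

Let $b\ge2$ and $\omega=e^{2\pi i/b}$. Consider a symmetry $\phi\to\omega\phi$, $\chi\to\omega^{-1}\chi$ of one boson and one fermion that fixes all other fields $u,\lambda_p$. It is generated by $E/b$, where $E=N_\phi-N_\chi$ has level zero. The general invariant model is

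$$
\mathcal Q_U=\oint\Big(\sum_p\lambda_pF_p(\phi^b,u)+\chi\,\phi\,g(\phi^b,u)\Big). \tag{7}
$$

We compare it with a model that has bosons $x,y,u$ and fermions $\psi,\xi,\lambda_p$,

$$
\mathcal Q_D=\oint\Big(\sum_p\lambda_pF_p(x,u)+\psi\,\big(y^b+g(x,u)\big)+\xi\,xy\Big). \tag{8}
$$

*For arbitrary polynomials $F_p$ and $g$, the cohomology of (8) is that of the $\mathbb Z_b$ orbifold of (7):*

$$
\mathcal H_D\;\cong\;\bigoplus_{j=0}^{b-1}H\big(\sigma^{jE/b}\,\mathcal V_U^{\mathbb Z_b},\ \mathcal Q_U\big). \tag{9}
$$

*Here $j\equiv N_y-N_\xi \bmod b$. For $j=0$ this is an isomorphism of vertex algebras, and for the other $j$ it is an isomorphism of modules over that algebra. It preserves $L_0$, and conserved charges are translated by*

$$
J_x:=N_x-N_\xi\leftrightarrow E/b,\qquad J_y:=N_y-bN_\psi-N_\xi\leftrightarrow-bN_\chi,\qquad f_0\leftrightarrow f_0+j/b, \tag{10}
$$

*with the number currents of $u$ and $\lambda_p$ unchanged.*

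The dictionary (10) respects traces, and $\Delta n$ is the same in both models. By (4) the isomorphism therefore preserves $q$ and $\bar q$.

For the proof, write $\mathcal V_D=\mathcal A\otimes\mathcal V'$ and $\mathcal V_U=\mathcal P\otimes\mathcal V'$. Here $\mathcal A$ is the Fock algebra of $x,y,\psi,\xi$, and $\mathcal P$ is that of $\phi,\chi$. Put $\mathcal I=\mathcal P^{\mathbb Z_b}$. We split the differential and introduce a degree $d$,

$$
\mathcal Q_D=\mathcal Q_0+\mathcal Q',\qquad \mathcal Q_0=\oint(\psi y^b+\xi xy),\qquad d=N_y+(b-1)N_\xi .
$$

The two differentials anticommute and have degrees $b$ and $0$, respectively. In appendix A we show that the cohomology $H^d$ of $(\mathcal A,\mathcal Q_0)$ is

$$
H^d\cong\sigma^{dE/b}\,\mathcal I\quad(0\le d<b),\qquad H^d=0\quad\text{otherwise}. \tag{11}
$$

For $d=0$ this is an algebra isomorphism. It sends $x\mapsto\phi^b$, $\psi\mapsto\phi\chi$, $T\mapsto T$, and it maps the currents as in (10). For $d>0$ it is a module isomorphism. In particular $\mathcal Q'$ acts on $H^j\otimes\mathcal V'$ as $\mathcal Q_U$.

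It remains to exclude further corrections. Let $C_j\subset\mathcal V_D$ be the subcomplex with $d\equiv j \bmod b$. Let $\tau_j\subset C_j$ consist of all states with $d<j$ together with the $\mathcal Q_0$-closed states with $d=j$. There are maps of complexes

$$
C_j\hookleftarrow\tau_j\twoheadrightarrow H^j\otimes\mathcal V'. \tag{12}
$$

By (11) the cokernel of the first and the kernel of the second are $\mathcal Q_0$-acyclic.

They are also $\mathcal Q_D$-acyclic. The top-degree component of a cocycle is $\mathcal Q_0$-closed and hence equals $\mathcal Q_0\eta$. Subtracting $\mathcal Q_D\eta$ lowers the top degree. This process ends because $d$ is bounded below at fixed $L_0$: all creation operators of negative degree have positive weight, except for the single fermionic mode $\bar\xi_0$. Both maps in (12) are thus isomorphisms on cohomology, which proves (9).

The multiplicative statements follow because $\tau_0$ is a subalgebra, each $\tau_j$ is a $\tau_0$-module, and (12) respects these structures. Finally, $d=J_y+b(N_\psi+N_\xi)$ implies $N_\psi+N_\xi=N_\chi+j/b$ on $H^j$. This is the last entry of (10).

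## 3. Gepner-type (0,2) models

### 3.1. The twisted Fermat factor

A Fermat factor has fields $\phi,\lambda$, the polynomial $\phi^{K-1}$ and the current $J_F=(N_\phi-(K-1)N_\lambda)/K$. We call its cohomology $\mathcal H_K$. By Theorem 3.1 of [5] and its corollary, $\mathcal H_K$ is the direct sum of the irreducible unitary $N=2$ modules generated by $\phi^l$ with $0\le l\le K-2$. It is thus the space of right-moving Ramond ground states of the diagonal minimal model. Operator products of (2,2) factors will always be understood in their LG description.

Let $K=ab+1$ and adjoin a free fermion $\chi$, which represents $SO(2)$. The current

$$
B=KJ_F+J_2=E-ab\,N_\lambda
$$

is closed and satisfies

$$
(B,B)=a^2b^2,\qquad (B,J_F+J_2)=ab=-\operatorname{tr}B. \tag{13}
$$

The flow by $B/b$ therefore preserves $\bar q$ and is generated by a vertex operator of weight $a^2/2$. For $b=2$ it combines $K$ half-units of spectral flow in the Fermat factor with the $SO(2)$ spinor. This is the Bonn twist.

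The twist keeps the subalgebra $\mathcal E_0=[\mathcal H_K\otimes R_2]_{B_0\in b\mathbb Z}$ and extends it by this vertex operator. By such an *extension* we mean a $\mathbb Z_b$-graded vertex superalgebra $\mathcal E=\bigoplus\mathcal E_j$, with the stress tensor of $\mathcal E_0$, together with an isomorphism of $\mathcal E$-modules

$$
U:\sigma^{B/b}\mathcal E\to\mathcal E
$$

that has parity $a$ and raises $j$ by one. The map $U$ is the charge-shifting factor of the vertex operator.

The extension is unique up to isomorphism. The module property reads $Y(v,z)U=\pm UY(\Delta(B/b,z)v,z)$, and it moves powers of $U$ from the second argument of a product to the front. Skew symmetry, $Y(v,z)w=\pm e^{zL_{-1}}Y(w,-z)v$, then does the same for the first argument. For $v,w\in\mathcal E_0$, the product of $U^jv$ and $U^{j'}w$ is thus $U^{j+j'}$ applied to an expression computed in $\mathcal E_0$.

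The only remaining datum is $U^b:\sigma^B\mathcal E_0\to\mathcal E_0$. Two choices differ by a module automorphism of $\mathcal E_0$, which is fixed by the image of 1. That image has $L_0=J_0=0$. It is a multiple of 1 because the weight zero fields $\phi,\bar\lambda,\bar\chi$ all have positive charge. The factor can be absorbed into $U$.

*The half-twisted algebra $\mathcal H_{a,b}$ of the LG model $(x^a,y^b,xy)$ is this extension. In particular,*

$$
\mathcal H_{a,b}\;\cong\;\bigoplus_{j=0}^{b-1}\sigma^{jB/b}\big[\mathcal H_K\otimes R_2\big]_{B_0\in b\mathbb Z}, \tag{14}
$$

*compatibly with $L_0$, $q$ and $\bar q$.*

To see this, apply (9) with $F=x^a$ and $g=0$. It identifies the subalgebra $j=0$ with $\mathcal E_0$, and the closed current $\tilde J_x=J_x-aN_\lambda$ with $B/b$. Since $\tilde J_x$ has integral coefficients, section 2.2 supplies a module isomorphism $U:\sigma^{\tilde J_x}\mathcal H_{a,b}\to\mathcal H_{a,b}$.

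The flow lowers $N_\xi$ by one, so $U$ raises $j$ by one. The flowed vacuum contains $a+1$ fermions and the connecting map is odd, so $U$ has parity $a$. Finally, the LG current $J=(b\tilde J_x+aJ_y)/K$ is mapped to $(B+abJ_2)/K=J_F+J_2$, as required.

### 3.2. The simple current invariant

Now let $b=2$, so that $a=(K-1)/2$. The model of [12] is built on $\mathcal C'\otimes\mathcal F_K\otimes SO(2)\otimes SO(8)$, where $\mathcal C'$ has potential $W'$ and $\mathcal F_K$ is the Fermat factor. In each factor let $s$ be the half-unit spectral flow. Let $v$ be the supercurrent or the vector, which changes $q-\bar q$ by 1 modulo 2. The twist group is generated by

$$
\mathsf J_{GSO}=(s,s,s,s),\quad \mathsf J_B=(1,s^K,s,1),\quad \mathsf J_A=(1,1,v,v),\quad \mathsf J_C=(v,1,1,v),
$$

with $\mathsf J_B^2=(1,v,v,1)$. These operations do not require $\mathcal C'$ to be rational. The relevant monodromy charges are

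$$
Q_{GSO}=-\tfrac12q_{\rm tot},\qquad Q_B=-\tfrac12q_B,\qquad q_B:=Kq_F+q_2 .
$$

A simple current invariant [20] has one sector for each group element $\prod\mathsf J_i^{\alpha^i}$. It pairs a left label $\Phi$ with its image under that element, subject to $Q_i(\Phi)+X_{ij}\alpha^j\in\mathbb Z$. Equivalently, the right-moving charges obey $\bar Q_i\equiv X_{ji}\alpha^j$ modulo 1. The matrix of [12] has the non-zero entries

$$
X_{GSO,B}=X_{BB}=a/2,\qquad X_{AB}=1/2. \tag{15}
$$

The alignment currents $\mathsf J_A,\mathsf J_B^2,\mathsf J_C$ generate the eight even products of the four $v$'s. A product $\mathsf J_{GSO}^k\mathsf J_B^j$ lies in this subgroup exactly when $2m\mid k$ and $2\mid j$. The element that takes the right label to the left label is therefore uniquely of the form

$$
\mathsf J_{GSO}^k\,\mathsf J_B^j\cdot\mathsf J_A^\alpha\,\mathsf J_C^\gamma\,\mathsf J_B^{2\delta},\qquad 0\le k<2m,\quad j,\alpha,\gamma,\delta\in\{0,1\}.
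$$

By (15) the right-movers are aligned and obey

$$
\bar q_{\rm tot}\equiv0,\qquad \bar q_B\equiv\alpha+a(k+j)\pmod 2. \tag{16}
$$

Take the right-movers of both internal factors in Ramond ground states. The Gepner map turns each right-moving $SO(10)$ spinor class into one helicity state. We count each such class once by fixing $\bar q_2\equiv\frac12$.

Before the flows $\mathsf J_{GSO}^k\mathsf J_B^j$ are applied, the state lies in

$$
\mathcal T=\mathcal H'\otimes\mathcal H_K\otimes R_2\otimes R_8,
$$

where $\mathcal H'$ is the cohomology of $\mathcal C'$. Its four differences $q-\bar q$ are $(\gamma,\delta,\alpha+\delta,\alpha+\gamma)$ modulo 2. Hence $q_{\rm tot}\equiv\bar q_{\rm tot}$. Since $K$ is odd, we also have $q_B\equiv\bar q_B+\alpha$.

Conversely, take a state of $\mathcal T$ with even $q_{\rm tot}$. There is a unique right-moving $SO(8)$ spinor class that makes $\bar q_{\rm tot}$ even. The four differences then have even sum and determine $\alpha,\gamma,\delta$. The right-moving Ramond ground states of the Gepner-type model are therefore

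$$
\mathcal S_{\rm Gep}=\bigoplus_{k=0}^{2m-1}\bigoplus_{j=0}^{1}\sigma^{kJ_{\rm tot}/2+jB/2}\,\big[\mathcal T\big]_{\,q_{\rm tot}\equiv0,\ \ q_B\equiv a(k+j)\ (\mathrm{mod}\ 2)} . \tag{17}
$$

## 4. Vector bundle data and the correspondence

For any factorization $K-1=ab$ consider the data

$$
V_{n_1,\dots,n_5}[m]\;\to\;\mathbb P_{n_1,\dots,n_4,\,bn_5,\,an_5}\big[\,abn_5,\ (a+b)n_5\,\big], \tag{18}
$$

which reduce to (1) for $b=2$. Distler–Kachru models based on such factorizations were considered in [15]. The linear anomaly condition is immediate. The quadratic one follows from $(ab)^2+(a+b)^2-a^2-b^2=K^2-1$.

In coordinates $u_1,\dots,u_4,x,y$ we choose the equations $W_l$ of the base and the monad maps $F_i$ as

$$
W_1=y^b,\qquad W_2=xy,\qquad F_i=\partial_iW'\quad(i\le4),\qquad F_5=x^a. \tag{19}
$$

The complete intersection is singular for this choice. The LG phase is nevertheless non-degenerate, because all seven polynomials enter (2) and their only common zero is the origin. Its half-twisted algebra is $\mathcal H'\otimes\mathcal H_{a,b}$. Its charge quantum is still $1/m$, since $b$ is prime to $K$.

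We insert (14) into (6). By (13) the flow by $jB/b$ raises $q_{\rm tot}$ by $aj$, and $q_B=B_0-ab/2$. Hence

$$
\mathcal S_{\rm DK}=\bigoplus_{k=0}^{2m-1}\bigoplus_{j=0}^{b-1}\sigma^{kJ_{\rm tot}/2+jB/b}\,\big[\mathcal T\big]_{\,q_{\rm tot}+aj\in2\mathbb Z,\ \ q_B+ab/2\in b\mathbb Z}. \tag{20}
$$

We can now state the main result.

*Let $K\ge3$ be odd and let $W'$ be transversal. The Gepner-type model (15) and the Distler–Kachru model (1) at the LG point (19) satisfy*

$$
\mathcal S_{\rm Gep}\cong\mathcal S_{\rm DK}. \tag{21}
$$

*The isomorphism preserves the sector $k$, the left-moving weight, the charge $\bar q$ and the quantum numbers under $SO(8)\times U(1)\subset SO(10)$. In particular the numbers of $\mathbf{16}$'s, $\overline{\mathbf{16}}$'s, $\mathbf{10}$'s, singlets and additional gauge multiplets all agree. Moreover, before the GSO projection the half-twisted algebra of the LG model is isomorphic to the Bonn-twisted algebra $\mathcal H'\otimes\mathcal E$.*

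The last assertion was proved in section 3.1. For (21), note that at $b=2$ the conditions in (20) read

$$
q_{\rm tot}\equiv aj,\qquad q_B\equiv a\pmod2. \tag{22}
$$

If $K\equiv1 \bmod 4$, then $a$ is even and these are the conditions of (17).

If $K\equiv3 \bmod 4$, then $a$ is odd. By (15) the left-moving gauge bosons then lie in the class $\mathsf J_{GSO}\mathsf J_A$ rather than in $\mathsf J_{GSO}$. We restore the standard embedding by charge conjugation of the $SO(2)$ fermion and of one of the four $SO(8)$ fermions.

Consider a fermion flowed by $\theta\in\frac12\mathbb Z$. Conjugation sends its charge $q+\theta$ to $-q-\theta$. The charge before the flow thus becomes $-q-2\theta\equiv q+1+2\theta$ modulo 2, since $2q$ is odd. In the sector $(k,j)$ this gives

$$
q_2\to q_2+1+k+j,\qquad q_8\to q_8+1+k\pmod2 .
$$

The conditions $q_{\rm tot}\equiv0$ and $q_B\equiv k+j$ of (17) turn into $q_{\rm tot}\equiv j$ and $q_B\equiv1$. These are the conditions (22), and the proof is complete.

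For the quintic $a=b=2$, and the generations are the degree 5 elements of $\mathbb C[u,x,y]/(u_i^4,x^2,y^2,xy)$. There are $40+20$ with $j=0$, and another 20 that contain the twist field $y$. The ideal $(x^2,y^2,xy)$ has a $GL(2)$ symmetry. Together with the four phase rotations of the $u_i$, and after removing $J$, this gives seven extra currents. Both counts agree with Tables 4 and 5 of [8].

The same argument gives three generalizations.

*Twists of higher order.* For every $b$, equation (20) solves the LG point of (18) in terms of the (2,2) model $W'+\phi^K$. This includes even $K$, where no Bonn twist exists.

*Several twists.* Suppose that $t\le3$ of the variables are Fermat factors, with $K_i-1=a_ib_i$. Replace each of their weights $n_i$ by $b_in_i$ and $a_in_i$, impose the equations $y_i^{b_i}=x_iy_i=0$, and add $t-1$ coordinates of weight $m$. The bundle is $V_{n_1,\dots,n_5,0,\dots,0}[m]$ of rank $3+t$, with the added coordinates as its last $t-1$ monad maps.

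Each added coordinate forms an acyclic system with its fermion and contributes only the vacuum to (2). The algebra is therefore $\mathcal H'\otimes\bigotimes_i\mathcal H_{a_i,b_i}$. By (14) and (6) its string spectrum is that of the Gepner-type model with one extension as in section 3.1 for each chosen factor. The cases $t=2,3$ give $SU(5)$ and $SU(3)\times SU(2)$ models, which generalize the quintic descendants of [7,8].

*Deformations.* In (19) we may replace $W_1$ by $y^b+g(x,u)$ and the $F_i$ by arbitrary polynomials $F_i(x,u)$ of the correct degrees, provided that the common zero stays isolated. By (9) and (6) the spectrum is that of the $\mathbb Z_b$ orbifold of the corresponding deformation (7) of the Gepner model. The identification thus holds on this entire family, including the loci where the number of singlets jumps.

## 5. Conclusion

We have shown that the Bonn twist is a reflection orbifold, and that reflection orbifolds of (0,2) LG models have an LG description of their own. This explains the two unusual weights in (1). They belong to the invariant $x=\phi^2$ and to the twist field $y$. The conjectured correspondence follows for all right-moving Ramond ground states in all models of the series.

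Two questions are not settled here. The equality of the non-BPS spectra requires control of the renormalization group flow, which the cohomology does not provide. The comparison with bundle cohomology at large radius requires a treatment of the singularities of the base, and vector-like pairs may become massive on the way.

## Appendix A. The cohomology of $(y^b,xy)$

We prove (11). On the level of supertraces it is a theta function identity of the kind that underlies the McKay correspondence for elliptic genera [21]. We need it on the level of modules. Throughout, $\sigma=\sigma^{J_x}$, and a subscript $\mu$ denotes the $J_x$-charge. The levels are

$$
(J_x,J_x)=0,\qquad (J_x,J_y)=1,\qquad (J_x,d)=1-b,\qquad (J_y,d)=-b. \tag{A.1}
$$

By (3), $\sigma$ preserves $\mu$, adds $\mu$ to $L_0$ and adds 1 to the $J_y$-charge.

### A.1. Inverting $x$

In $\mathcal A[x^{-1}]$ define

$$
\xi'=x\xi+y^{b-1}\psi,\qquad \bar\xi'=x^{-1}\bar\xi,
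$$

$$
\bar\psi'=\bar\psi-x^{-1}y^{b-1}\bar\xi,\qquad \beta_y'=\beta_y-(b-1)x^{-1}y^{b-2}\psi\bar\xi .
$$

Only single contractions occur among these fields and between them and $J_x$. They show that $y,\beta'_y,\xi',\bar\xi'$ form a canonical free field system $\mathcal R$. They also show that $\mathcal R$ commutes with the algebra $\Omega$ generated by $x^{\pm1},J_x,\psi,\bar\psi'$. The original generators can be recovered from the new ones, so $\mathcal A[x^{-1}]=\Omega\otimes\mathcal R$.

The differential is $\mathcal Q_0=\oint\xi'y$. It acts only on $\mathcal R$, where it pairs off all oscillators. Therefore

$$
H(\mathcal A[x^{-1}])=\Omega,\qquad\text{concentrated in degree }0. \tag{A.2}
$$

The only singular products among the generators of $\Omega$ are

$$
J_x(z)x^{\pm1}(w)\sim\pm\frac{x^{\pm1}}{z-w},\qquad \psi(z)\bar\psi'(w)\sim\frac1{z-w}.
$$

Each $\Omega_\mu$ is thus the irreducible Fock module built on $x^\mu$ by the currents $J_x$ and $x^{-1}\partial x$ and by the two fermions. The algebra $\mathcal P[\phi^{-1}]^{\mathbb Z_b}$ has the same description. We identify it with $\Omega$ by

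$$
x=\phi^b,\qquad J_x=E/b,\qquad \psi=\phi\chi,\qquad \bar\psi'=\phi^{-1}\bar\chi .
$$

The class of $J_y$ and the field $-bN_\chi$ have the same singular products with these generators. Their difference is central of weight one, so it vanishes. The two stress tensors agree for the same reason, since all generators are primary with equal weights on both sides.

### A.2. Two exact sequences

Apply (5) to $y$ and shift the fermionic vacua. This gives

$$
0\to\mathcal A\to\mathcal A[y^{-1}]\to\sigma^{J_y}\mathcal A\to0 .
$$

The middle term is acyclic because $1=\mathcal Q_0(y^{-b}\bar\psi)$. By (A.1) the flow lowers the degree by $b$ and raises $\mu$ by one. The connecting map raises the degree by $b$. Hence, as vector spaces,

$$
H^d_\mu\cong H^d_{\mu+1}\qquad\text{for all }d,\mu. \tag{A.3}
$$

The analogous sequence for $x$ is $0\to\mathcal A\to\mathcal A[x^{-1}]\to\sigma\mathcal A\to0$, where the flow lowers the degree by $b-1$. It gives a long exact sequence of $H^0$-modules,

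$$
H^{d-b}(\mathcal A[x^{-1}])\to\sigma H^{d-1}\to H^d\to H^d(\mathcal A[x^{-1}])\to\sigma H^{d+b-1}\to H^{d+b}.
$$

The flowed vacuum is $x^{-1}\bar\xi$, and the connecting map sends it to $y$. From (A.2) we obtain

$$
H^d\cong\sigma H^{d-1}\qquad(d\ne0,b). \tag{A.4}
$$

Recall that $L_0\ge0$ on $\mathcal A$. If $d\ge b$, then $H^{d+n}_{-1}\cong\sigma^nH^d_{-1}$ for all $n\ge0$. A non-zero class would acquire negative weight for large $n$, so $H^d_{-1}=0$. If $d<0$, then $H^d_1\cong\sigma^nH_1^{d-n}$ has $L_0\ge n$ for all $n$, so $H^d_1=0$. By (A.3), $H^d$ vanishes in both cases.

What remains of the long exact sequence is

$$
H^j\cong\sigma^jH^0\quad(0\le j<b),\qquad 0\to H^0\to\Omega\to\sigma^bH^0\to0. \tag{A.5}
$$

### A.3. Degree zero

By (A.5), $H^0$ is a subalgebra of $\Omega$. We must show that it equals $\mathcal I$. Applying (5) to $\phi$ and taking invariants gives

$$
0\to\mathcal I\to\Omega\to\sigma^b\,\mathcal I\to0. \tag{A.6}
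$$

The $L_0$-eigenspaces of $\Omega_\mu$ are finite-dimensional. The characters $\operatorname{ch}=\operatorname{Tr}\,\mathsf q^{L_0}\mathsf s^{(J_y)_0}$, taken without signs, therefore lie in the integral domain $\mathbb Z[\mathsf s^{\pm1}]((\mathsf q))$. Equations (A.5) and (A.6) give

$$
(1+\mathsf q^{b\mu}\mathsf s^b)\operatorname{ch}H^0_\mu=\operatorname{ch}\Omega_\mu=(1+\mathsf q^{b\mu}\mathsf s^b)\operatorname{ch}\mathcal I_\mu ,
$$

and hence

$$
\operatorname{ch}H^0_\mu=\operatorname{ch}\mathcal I_\mu. \tag{A.7}
$$

The algebra $H^0$ contains $J_x,J_y,\psi$, and thus $N_\phi,N_\chi,\phi\chi$. We claim that it also contains $\beta\bar\chi$.

The part of $\Omega_0$ with $L_0=1$ and $J_y$-charge $b$ has the basis $\partial\bar\psi'$, $J_x\bar\psi'$, $x^{-1}\partial x\,\bar\psi'$. The modes $(J_x)_1$ and $(J_y)_1$ map it to $\mathbb C\bar\psi'$. The first has coefficients $(0,0,1)$, and the second sends $\partial\bar\psi'$ to $b\bar\psi'$. Their common kernel is therefore a line.

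The space $\mathcal I_0$ has no state with $L_0=0$ and $J_y$-charge $b$, since the states $\phi^n\bar\chi$ have $E_0>0$. By (A.7) the same holds for $H^0_0$. The components of $\mathcal I_0$ and of $H_0^0$ with $L_0=1$ and $J_y$-charge $b$ thus both lie in that line. The first contains $\beta\bar\chi$, and by (A.7) the second is non-zero. This proves the claim.

The four currents $N_\phi,N_\chi,\phi\chi,\beta\bar\chi$ generate $\widehat{gl}(1|1)$. Each eigenspace of $E_0$ in $\mathcal P$ is an irreducible module for this algebra [22, section 3]. Hence $\mathcal I_\mu$ and $\sigma^b\mathcal I_\mu$ are irreducible, and $H^0_\mu\cap\mathcal I_\mu$ is either $0$ or $\mathcal I_\mu$.

In the first case $H^0_\mu$ would map isomorphically onto $\sigma^b\mathcal I_\mu$ in (A.6). Then (A.7) would give $\operatorname{ch}\mathcal I_\mu=\mathsf q^{b\mu}\mathsf s^b\operatorname{ch}\mathcal I_\mu$, which is impossible. So $\mathcal I_\mu\subseteq H^0_\mu$, and (A.7) gives equality. Together with (A.5) this proves (11).

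## Appendix B. Heterotic minimal models

Let $\kappa=K-2$. Let $\mathrm{PF}_{l,\nu}$, with $\nu$ defined modulo $2\kappa$, be the modules of the level $\kappa$ parafermions. Let $\pi_e$ be the Fock module of $KJ_F$ with zero mode $e$. The standard decomposition of unitary $N=2$ modules [1] gives

$$
\mathcal H_K=\bigoplus_{l=0}^{\kappa}\bigoplus_{N\in\mathbb Z}\mathrm{PF}_{l,\,l+2N}\otimes\pi_{l+KN}. \tag{B.1}
$$

First take $K=ab+1$. The projection in (14) restricts the zero mode of $J_2$ to $-l-N+bi$ with $i\in\mathbb Z$. After the flow, the charges under $(\tilde J_x,J_y)=(B/b,\,bJ_2)$ are

$$
\big(aN,\,-b(l+N)\big)+i\,(1,b^2)+j\,(a^2,1).
$$

The shift $(N,i,j)\to(N+\kappa,\,i+a,\,j-b)$ changes neither these charges nor the parafermion module. We may therefore let $j$ run over $\mathbb Z$ and take $N$ modulo $\kappa$.

Let $\Gamma$ be the lattice spanned by $(a^2,1)$ and $(1,b^2)$, and let $V_{e+\Gamma}$ be the sum of the Fock modules with charges in $e+\Gamma$. Then

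$$
\mathcal H(x^a,y^b,xy)\cong\bigoplus_{l=0}^{ab-1}\ \bigoplus_{N\bmod(ab-1)}\mathrm{PF}_{l,\,l+2N}\otimes V_{(aN,\,-b(l+N))+\Gamma}. \tag{B.2}
$$

This is the BPS space proposed in eq. (2.46) of [14], with parafermion label $\nu=-l-2N$. The Koszul homology check performed there concerns its subspace $L_0=0$.

For the second family of [14], with polynomials $(x^a+y^b,xy)$, the pairing of representations is given there only in examples. This family is the case $g=x^a$ of (8), with no further fields. By (9) it is the $\mathbb Z_b$ orbifold of the Fermat model with $K=ab+2$.

The closed current is now $KJ_F=E-abN_\chi$. The flows by $jE/b$ and $jKJ_F/b$ differ by an integral fermionic flow, so they define the same twisted Fock module. The latter flow raises $E_0$ by $ja$ and the zero mode of $KJ_F$ by $jaK$. Imposing $E_0\in b\mathbb Z$ after the flow and using (B.1), we find for all $a\ge1$ and $b\ge2$

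$$
\mathcal H(x^a+y^b,xy)\cong\bigoplus_{l=0}^{ab}\ \bigoplus_{j=0}^{b-1}\ \bigoplus_{\substack{N\in\mathbb Z\\ l+2N+ja\,\in\,b\mathbb Z}}\mathrm{PF}_{l,\,l+2N}\otimes\pi_{l+K(N+ja)}. \tag{B.3}
$$

For $b=2$ this is the familiar description of the $D$ series as an orbifold of the $A$ series.
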